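# A Short Proof of the Characterisation of Distributions by Entropies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear programming bounds for networks describe correlated sources by joint entropies, and different distributions can have the same joint entropies. Thakor, Chan and Grant showed that, under a constraint on the support size, this ambiguity disappears once the binary partitions of the support are added as auxiliary random variables. This paper gives a short, self-contained proof of their theorem by counting the pairs of outcomes that each variable separates. One argument covers the scalar and the vector case, and it applies equally to Rényi and Tsallis entropies. It also shows that for a support of size $n$, the $2^{n-1}-1$ auxiliary variables can be replaced by the $n$ indicator variables.

## I. Introduction

Deciding which link capacities suffice to carry given sources across a network is a central problem of network coding. For correlated sources, the answer depends on their joint distribution, whereas a linear programming bound sees only entropies. This leads to the question: *Can auxiliary random variables be chosen so that the entropies determine the distribution?*

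In [1, Theorems 3 and 4], Thakor, Chan and Grant gave a positive answer, using one auxiliary variable for each binary partition of the support. Their earlier work [2] (see also [3]) covered scalars and a restricted class of vectors, and the general case was announced in [4]. We know of no proofs other than theirs.

The proof in [1] considers a second family of variables with the same entropies. It shows by chains of support sizes that these variables are binary, and then that they exhaust the binary partitions. It identifies the indicators among them by an induction over the outcomes sorted by probability, solving an entropy minimisation problem and analysing ties at each step. Four further propositions recover the coordinates of a random vector.

We work with pairs of outcomes instead. Functional dependencies match the pairs in one support with the pairs in the other, so that corresponding variables separate corresponding pairs. An indicator is then recognised by a count: it separates exactly $n-1$ pairs. No sorting, minimisation or induction is needed. The coordinates are handled in the same step as the auxiliary variables.

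The matching step adapts an idea from database theory. A maximal set of columns that fails to determine the row of a table is the set on which some two rows agree. Such pairs of rows were counted to bound the size of tables by Beeri, Dowd, Fagin and Statman [5] and by Demetrovics, Füredi and Katona [6]. Counting the pairs that a partition separates also underlies Ellerman's logical entropy [7]. The combinatorial part of our conclusion is akin to Ore's theorem that automorphisms of a partition lattice come from permutations [8]. Reading probabilities from the entropies of indicators is the idea of [1]–[4]. No result from these papers is assumed below.

*Organization.* Section II states the scalar and vector theorems and the proposition that yields both. It also shows that the constraint on the support size cannot be omitted. Section III treats fewer auxiliary variables and other entropies. The proposition is proved in Appendix A, and the theorems are read off from it in Appendices B and C.

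## II. Distribution Characterisation by Entropies

All random variables are discrete, and logarithms are to base 2. Throughout, $X$ has a finite support $\mathcal X$ of size $n$, and $X^*$ has support $\mathcal X^*$. The results are trivial for $n=1$, so we take $n\ge2$.

### A. Auxiliary Random Variables

**Definition 1 (Partition random variables [1]).** Let $\Omega$ be the set of partitions $\langle\alpha\rangle=\{\alpha,\alpha^c\}$ of $\mathcal X$ into two nonempty blocks. The *binary partition random variable* $A_{\langle\alpha\rangle}$ is the block that contains $X$.

**Definition 2 (Separation).** A *pair* is a two-element subset of a support. A function $f$ *separates* the pair $\{x,y\}$ if $f(x)\ne f(y)$. It is an *indicator of $x$* if it separates exactly the pairs that contain $x$.

Thus an indicator of $x$ takes one value at $x$ and a second value everywhere else. For a family of functions $(f_i,\ i\in I)$ on $\mathcal X$ and $J\subseteq I$, write $f_J=(f_j,\ j\in J)$. This tuple separates a pair when at least one of its members does. Inside an entropy, a function on $\mathcal X$ is evaluated at $X$, and a function on $\mathcal X^*$ at $X^*$.

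We use two elementary facts about entropy. First, a conditional entropy vanishes exactly when there is a functional dependency, so

$$
H(f_i\mid f_J)=0\iff\text{every pair separated by $f_i$ is separated by $f_J$.}\tag{1}
$$

Second, the binary entropy function $h_b$ is symmetric about $1/2$ and strictly increasing on $[0,1/2]$, so

$$
h_b(p)=h_b(q)\iff p=q\ \text{ or }\ p+q=1.\tag{2}
$$

**Proposition 1 (Relabelling).** Suppose $|\mathcal X^*|\le n$. Let $(f_i,\ i\in I)$ and $(g_i,\ i\in I)$ be finite families of functions on $\mathcal X$ and $\mathcal X^*$ respectively. Suppose that every $x\in\mathcal X$ has an indicator among the $f_i$, and that

$$
H(f_J)=H(g_J)\quad\text{for all }J\subseteq I.\tag{3}
$$

Then there is a bijection $\sigma:\mathcal X\to\mathcal X^*$ such that, for all $x,y\in\mathcal X$ and $i\in I$,

$$
f_i(x)=f_i(y)\iff g_i(\sigma(x))=g_i(\sigma(y)),\tag{4}
$$

$$
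\Pr(X=x)=\Pr(X^*=\sigma(x)).\tag{5}
$$

*Proof:* See Appendix A. ∎

### B. Characterisation Theorems

The first theorem is [1, Theorem 3], with all six of its conclusions.

**Theorem 1 (Random Scalar Case).** Suppose $|\mathcal X^*|\le n$. Let $B_{\langle\alpha\rangle}$, $\langle\alpha\rangle\in\Omega$, be random variables with $H(B_{\langle\alpha\rangle}\mid X^*)=0$ and

$$
H(B_{\langle\alpha\rangle},\ \langle\alpha\rangle\in\Delta)=H(A_{\langle\alpha\rangle},\ \langle\alpha\rangle\in\Delta)\quad\text{for all }\Delta\subseteq\Omega.\tag{6}
$$

Identify variables that are functions of each other. Then there is a bijection $\sigma:\mathcal X\to\mathcal X^*$ for which the following hold.

1. *(Distinctness)* The $B_{\langle\alpha\rangle}$ are pairwise distinct and have positive entropy.
2. *(Basis)* For each $\langle\alpha\rangle$ there are $\langle\beta_1\rangle,\dots,\langle\beta_{n-2}\rangle\in\Omega$ with $H(B_{\langle\beta_k\rangle}\mid B_{\langle\alpha\rangle},B_{\langle\beta_1\rangle},\dots,B_{\langle\beta_{k-1}\rangle})>0$ for $1\le k\le n-2$.
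3. *(Binary property)* $B_{\langle\alpha\rangle}$ is the binary partition random variable of $X^*$ for the partition $\langle\sigma(\alpha)\rangle$.
4. *(Completeness)* Every binary partition random variable of $X^*$ occurs among the $B_{\langle\alpha\rangle}$.
5. *(Indicator)* $B_{\langle\{x\}\rangle}$ is an indicator of $\sigma(x)$.
6. *(Distribution equivalence)* $\Pr(X=x)=\Pr(X^*=\sigma(x))$ for all $x\in\mathcal X$.

*Proof:* See Appendix B. ∎

For a random vector, the relabelling must act on each coordinate separately. This is the main theorem, [1, Theorem 4].

**Theorem 2 (Random Vector Case).** Let $X=(X_1,\dots,X_M)$ and $X^*=(X^*_1,\dots,X^*_M)$, with $|\mathcal X^*|\le n$. Let $B_{\langle\alpha\rangle}$, $\langle\alpha\rangle\in\Omega$, be random variables with

$$
H(B_{\langle\alpha\rangle},\ \langle\alpha\rangle\in\Delta,\ X^*_m,\ m\in\tau)=H(A_{\langle\alpha\rangle},\ \langle\alpha\rangle\in\Delta,\ X_m,\ m\in\tau)\tag{7}
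$$

for all $\Delta\subseteq\Omega$ and $\tau\subseteq\{1,\dots,M\}$. Then there are bijections $\sigma_m$ from the support of $X_m$ to that of $X^*_m$ such that

$$
\Pr\big(X=(x_1,\dots,x_M)\big)=\Pr\big(X^*=(\sigma_1(x_1),\dots,\sigma_M(x_M))\big)\tag{8}
$$

whenever each $x_m$ lies in the support of $X_m$.

*Proof:* See Appendix C. ∎

**Remark 1.** The hypothesis $|\mathcal X^*|\le n$ is not repeated in the printed statement of [1, Theorem 4]. However, a cardinality constraint is announced at the start of Section IV of [1], and the proof there uses it when it applies the scalar theorem to $X^*$.

Without this hypothesis the statement is false. Take $M=1$, let $X$ be a fair bit, and let $X^*$ be a ternary variable of entropy 1. Then (7) holds with the single variable $B$ equal to $X^*$. Assuming $n\ge3$, as in [4], does not remove the need for the hypothesis, as the next example shows.

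**Example 1.** Let $M=1$ and let $X$ be uniform on $\{1,2,3\}$. Each of its three partition variables has entropy $\log3-2/3$, and any two of them determine $X$.

Take independent variables $U_1,U_2,T,C$ as follows. The strings $U_1,U_2$ are uniform on $\{0,1\}^{20}$. The bit $T$ equals 1 with probability $1/30$. The bit $C$ is biased so that $H(C)+H(T)=\log3-4/3$, which is possible since $H(T)\approx0.211$ and $\log3-4/3\approx0.252$. Put

$$
U_3=U_1\oplus U_2,\qquad B_i=(C,\,T,\,TU_i),\qquad X^*=(B_1,B_2,B_3).
$$

Then $H(B_i)=\log3-4/3+20/30=\log3-2/3$. Any two of the $B_i$ determine $X^*$, and $H(X^*)=\log3-4/3+40/30=\log3$. So (7) holds with $B_{\langle\{i\}\rangle}=B_i$, although $X^*$ takes more than three values.

## III. Extensions

First, Proposition 1 requires only the indicators. Theorem 2 and the distribution equivalence in Theorem 1 therefore hold, with the same proofs, when $\Omega$ is replaced by $\{\langle\{x\}\rangle:x\in\mathcal X\}$. Thus $n$ auxiliary variables suffice. This answers the question in the conclusion of [4] of whether their exponential number can be reduced.

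Second, the proofs give the extension to other entropies stated in [1, Section V]. Let $H$ be any function of a distribution that is invariant under relabelling and has two properties:

1. $H(U,V)=H(U)$ exactly when $V$ is a function of $U$.
2. The value of $H$ on the distribution $(p,1-p)$ is strictly increasing for $p\in[0,1/2]$.

Read $H(V\mid U)$ as $H(U,V)-H(U)$. Then (1) and (2) hold, and the proofs of (5) and (8) use nothing else about entropy. In particular, they apply to the Rényi and Tsallis entropies of every finite positive order.

## IV. Conclusion

Counting separated pairs proves the scalar and vector characterisations together, and needs only one auxiliary variable per outcome. The functional dependencies alone produce the relabelling when $n\ge3$. Numerical entropy values enter only in matching the probabilities. We have not determined which distributions on four or more points remain characterised when the support of $X^*$ is unrestricted.

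## Appendix A. Proof of Proposition 1

For each $x\in\mathcal X$, fix an indicator $a_x$ of $x$ among the $f_i$, and let $b_x$ be the function $g_i$ with the same index. By (3), corresponding conditional entropies of the two families are equal.

If $n=2$, then $b_x$ is nonconstant, so $|\mathcal X^*|=2$ and $H(X^*)=H(b_x)=H(a_x)=H(X)$. By (2), some bijection satisfies (5). It satisfies (4) because $f_i$ is constant exactly when $g_i$ is. From now on, let $n\ge3$.

**Step 1: Matching the pairs.** We show that for each pair $e$ in $\mathcal X$ there is a pair $e^*$ in $\mathcal X^*$ such that, for all $i\in I$,

$$
f_i\text{ separates }e\iff g_i\text{ separates }e^*.\tag{9}
$$

Fix $x\in e$ and let $J=\{j\in I:f_j\text{ does not separate }e\}$. By (1), $H(b_x\mid g_J)=H(a_x\mid f_J)\ne0$. Hence some pair $e^*$ is separated by $b_x$ but not by $g_J$. For $i\in J$, both sides of (9) are then false.

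Now let $i\notin J$. Every pair other than $e$ contains a point $z\notin e$, and so is separated by $a_z$, which is a member of $f_J$. Thus $(f_J,f_i)$ separates all pairs, and

$$
H(b_x\mid g_J,g_i)=H(a_x\mid f_J,f_i)=0.
$$

Since $b_x$ separates $e^*$ and $g_J$ does not, (1) shows that $g_i$ separates $e^*$. This proves (9).

**Step 2: Matching the points.** By (9), $e=\{x:b_x\text{ separates }e^*\}$, so the map $e\mapsto e^*$ is injective. As $|\mathcal X^*|\le n$, it follows that $|\mathcal X^*|=n$ and that this map is a bijection between the pairs of the two supports. Hence $b_x$, like $a_x$, separates exactly $n-1$ pairs.

In particular, $b_x$ is nonconstant, so it has a level set of some size $k$ with $1\le k\le n-1$. It separates all the pairs with exactly one point in this set, and their number is

$$
k(n-k)=(n-1)+(k-1)(n-k-1).
$$

So $k=1$ or $k=n-1$, and $b_x$ separates no other pair. That is, $b_x$ is an indicator of a point, which we call $\sigma(x)$. Applied to $a_x$ and $b_x$, (9) now reads

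$$
x\in e\iff\sigma(x)\in e^*.
$$

If $x\ne y$, then some pair contains $x$ but not $y$, because $n\ge3$. Hence $\sigma(x)\ne\sigma(y)$. Therefore $\sigma$ is a bijection and $\{x,y\}^*=\{\sigma(x),\sigma(y)\}$, which turns (9) into (4).

**Step 3: Matching the probabilities.** Put $p_x=\Pr(X=x)$ and $q_x=\Pr(X^*=\sigma(x))$. Then

$$
h_b(p_x)=H(a_x)=H(b_x)=h_b(q_x),
$$

so by (2), $p_x+q_x=1$ whenever $p_x\ne q_x$. If the distributions $p$ and $q$ differ, they differ at two points at least. Those two points use up the whole of $\sum_x(p_x+q_x)=2$, although a third point has positive probability. Hence $p=q$, which is (5). ∎

## Appendix B. Proof of Theorem 1 – Random Scalar Case

Each $B_{\langle\alpha\rangle}$ is a function of $X^*$, so by (6), Proposition 1 applies to the families $(A_{\langle\alpha\rangle})$ and $(B_{\langle\alpha\rangle})$. Equation (5) is property 6, and (4) is property 3. Since $\sigma$ is a bijection, property 3 gives properties 1, 4 and 5.

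For property 2, choose $x\in\alpha$ and $y\in\alpha^c$, list the other points as $z_1,\dots,z_{n-2}$, and put $\beta_k=\{z_k\}$. Pair $z_k$ with whichever of $x,y$ lies in its block of $\langle\alpha\rangle$. This pair is separated by $A_{\langle\beta_k\rangle}$, but by none of $A_{\langle\alpha\rangle},A_{\langle\beta_1\rangle},\dots,A_{\langle\beta_{k-1}\rangle}$. The property follows from (1) and (6). ∎

## Appendix C. Proof of Theorem 2 – Random Vector Case

By (7), $H(B_{\langle\alpha\rangle}\mid X^*)=H(A_{\langle\alpha\rangle}\mid X)=0$, so each $B_{\langle\alpha\rangle}$ is a function of $X^*$. Apply Proposition 1, taking the $f_i$ to be the $A_{\langle\alpha\rangle}$ and the coordinates of $X$, and the $g_i$ to be the $B_{\langle\alpha\rangle}$ and the coordinates of $X^*$. For the $m$th coordinate, (4) says that

$$
x_m=y_m\iff\sigma(x)_m=\sigma(y)_m\qquad(x,y\in\mathcal X).
$$

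Hence $\sigma_m(x_m)\triangleq\sigma(x)_m$ is a well-defined injection from the support of $X_m$ to that of $X^*_m$. It is onto because $\sigma$ is onto.

For $x\in\mathcal X$ we have $\sigma(x)=(\sigma_1(x_1),\dots,\sigma_M(x_M))$, so (8) is (5). The injective map $\sigma_1\times\dots\times\sigma_M$ carries $\mathcal X$ onto $\mathcal X^*$, so for $x\notin\mathcal X$ both sides of (8) are zero. ∎
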